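\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Eliminating Thermal Violin Spikes from LIGO Noise without a Fiber Sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the thermal violin spikes of a gravitational-wave interferometer can be removed, with no loss of signal, without a sensor on the suspension fibers. The tension of each fiber is modulated at twice a violin frequency, far above the threshold of parametric instability, and the fiber is held steady by feedback from the interferometer output. The response to the recorded feedback force is then subtracted with a two-sided Green's function. This leaves the whole signal, together with a thermal noise whose resonance has disappeared from both quadratures. We bound the remaining noise with explicit error terms.

The subtraction scheme of Santamore and Levin needs a fiber sensor with noise below $\sim2\times10^{-15}\,{\rm m}/\sqrt{\rm Hz}$, four orders of magnitude beyond the shadow sensors designed for Advanced LIGO. We find that a modulation of rms depth $\epsilon_{\rm rms}$ is worth a sensor of noise spectral density $16k_BT/(m\omega^3Q\epsilon_{\rm rms}^2)$, where $m$ is the fiber mass. For Advanced LIGO fibers, a sinusoidal modulation of $0.4\%$ puts the combined fundamental spikes of all sixteen fibers below $10^{-20}\,{\rm m}/\sqrt{\rm Hz}$. We also prove that, for a single mode and to leading order, no other shallow waveform of the same rms depth, no feedback law and no unbiased estimator gives a lower worst-case noise. The results hold in the linear modal model of the suspension; a suitable modulator has yet to be built.
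\end{abstract}

\maketitle

\section{Introduction}

Each LIGO test mass hangs on four fused-silica fibers, whose transverse standing waves (violin modes) produce tall, narrow spikes in the noise spectrum near 500~Hz and its harmonics. Quality factors as high as $2\times10^9$ have been measured \cite{cumming}, yet the spikes still contaminate searches for persistent signals \cite{goetz}. Apart from changing the losses or the temperature of the fibers, three remedies have been pursued:

1. Estimate the violin motion from the interferometer output and remove it, for example with a Kalman filter \cite{finn,kagra}. This cleans the data, but a periodic signal at the violin frequency is removed along with the noise.

2. Damp the modes by feedback from the interferometer output, as is done in Advanced LIGO (see \cite{rice}). Harris et al.\ \cite{harris} have shown that linear feedback on a linear oscillator is equivalent to filtering the record. It therefore leaves the signal-to-noise ratio under the spike unchanged.

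3. Measure the fiber motion independently and subtract its effect. Braginsky, Levin and Vyatchanin \cite{BLV} proposed this for the broad-band suspension noise, and Santamore and Levin (SL) \cite{SL} showed that one monitored point per fiber suffices for a violin spike.

Only the third remedy recovers the signal, and it is limited by the sensor. If the sensor noise has spectral density $N_s$, SL find that a spike $S_x$ is reduced to
\begin{equation}
{\rm Harm}\{S_x,\alpha^2N_s\},\qquad {\rm Harm}\{A,B\}\equiv\frac{AB}{A+B},
\label{SLresult}
\end{equation}
where $\alpha=m/\pi M$, and $m$ and $M$ are the fiber and mirror masses. With their parameters, reaching the shot noise takes $\sqrt{N_s}<2\times10^{-15}\,{\rm m}/\sqrt{\rm Hz}$. The shadow sensors designed for Advanced LIGO reach $7\times10^{-11}\,{\rm m}/\sqrt{\rm Hz}$ \cite{lockerbie} and, most recently, $5\times10^{-11}\,{\rm m}/\sqrt{\rm Hz}$ \cite{rice}. Interferometric sensors do far better on test fibers \cite{bilenko}, but we know of none installed on a detector suspension.

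In this paper we remove the need for the sensor. We make each violin mode parametrically unstable, stabilize it with the interferometer's own output, and undo the feedback in the data analysis.

The ingredients are known. Parametric squeezing of thermal motion goes back to Rugar and Gr\"utter \cite{rugar}, and a feedback version was applied to a mirror by Briant et al.\ \cite{briant}. Szorkovszky et al.\ \cite{szork} used a parametric drive to improve the estimate of one quadrature. The work closest to ours is that of Vinante and Falferi \cite{vinante} and Pontin et al.\ \cite{pontin} (see also \cite{mashaal}), who pumped an oscillator above threshold and stabilized it by feedback. Their aim was to squeeze one quadrature; the other, feedback-controlled one is limited by the detection noise \cite{vinante}. An unstable element held by feedback has also been proposed for broadening the response of gravitational-wave detectors \cite{miao}. What we add is that, when the mode contaminates the measurement of something else, the unstable quadrature becomes exactly as harmless as the squeezed one. We then find the best noise that pumping, feedback and sensing can achieve together.

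The plan of the paper is as follows. In Sec.~II we explain the effect in the rotating-wave approximation. In Sec.~III we construct, without that approximation, a readout variable which contains the signal with unit coefficient and is independent of the feedback.

Section~IV gives the thermal noise in this variable [Eqs.~(\ref{main}) and (\ref{Smax})] and the modulation depth that Advanced LIGO would need. In Sec.~V we allow a fiber sensor as well, and give a matching lower bound. The outcome, Eq.~(\ref{optimum}), is that $1/N_s$ in the SL sensor limit is replaced by $1/N_s+1/N_{\rm pump}$. Practical obstacles are discussed in Sec.~VI, and the derivations are in the appendices.

\section{Motivation and intuition}

This section is heuristic; the later results do not rely on it.

Consider the fundamental mode of one fiber, with angular frequency $\omega$, damping rate $\gamma=\omega/Q$ and midpoint displacement $q$. It displaces the test mass by $\alpha q$, up to a sign. At an angular frequency $\omega+\delta$, with $\gamma\ll|\delta|\ll\omega$, its thermal noise is
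\begin{equation}
S_x=\frac{C}{\delta^2},\qquad C=\frac{2\alpha^2k_BT}{m\omega Q}.
\label{spike}
\end{equation}
All spectral densities in this paper are one-sided. The random force behind Eq.~(\ref{spike}) is weak, and the spike is tall only because the mode accumulates this force for a long time. Extra friction would shorten that time but would bring its own random force.

Now multiply the tension by $1+\epsilon\sin2\omega t$, and write $q=X\cos\omega t+Y\sin\omega t$. Neglecting $\gamma$ and rapidly oscillating terms, we get
\begin{equation}
\dot X=\chi X+f_X+u_X,\qquad \dot Y=-\chi Y+f_Y,\qquad \chi=\epsilon\omega/4,
\end{equation}
where $f_X$ and $f_Y$ come from the thermal force and $u_X$ from feedback. The quadrature $Y$ is damped without added noise, and $X$ is antidamped. Their susceptibilities, $1/(i\delta+\chi)$ and $1/(i\delta-\chi)$, have the same modulus. The first remembers a time $1/\chi$ of the past. The second describes the one solution that does not run away, and this solution depends on a time $1/\chi$ of the future.

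Feedback lets us make use of the second susceptibility. Let the $X$ quadrature of the interferometer output be $X_{\rm out}=W+\alpha X$, where $W$ is the signal plus shot noise, and choose $u_X=-2\chi X_{\rm out}/\alpha$. The loop is stable, and
\begin{equation}
X_{\rm out}=\frac{i\delta-\chi}{i\delta+\chi}\,W+\frac{\alpha f_X}{i\delta+\chi}.
\label{allpass}
\end{equation}
The factor multiplying $W$ has modulus one. Without the pump the same feedback would give $i\delta/(i\delta+2\chi)$, which erases the signal on resonance. With the pump the signal suffers only a known phase shift.

In both quadratures, then, the thermal noise referred to the signal is
\begin{equation}
S_x=\frac{C}{\delta^2+\chi^2}={\rm Harm}\left\{\frac{C}{\delta^2},\frac{C}{\chi^2}\right\}.
\label{lorentz}
\end{equation}
This has the form of Eq.~(\ref{SLresult}), with $C/\chi^2$ in place of $\alpha^2N_s$. In the next two sections we show that it survives damping, detuning, the neglected fast terms and the presence of other modes.

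\section{The pumped readout variable: issues of principle}

We keep a finite list of violin modes, labeled by $j$, which includes every mode that the pump destabilizes. The calibrated interferometer output is
\begin{equation}
x_{\rm out}=x_{\rm GW}+x_{\rm bg}+\sum_j\alpha_jq_j .
\label{xout}
\end{equation}
Here $x_{\rm GW}$ is the signal, $x_{\rm bg}$ is the background noise (mainly shot noise), and $q_j$ is the antinode displacement of mode $j$. For the $n$-th harmonic, polarized at an angle $\vartheta$ to the beam, $|\alpha_j|=m|\cos\vartheta|/(n\pi M)$.

The potential energy of a flexible fiber is proportional to its tension. A change of tension therefore rescales the squared frequencies and leaves the mode shapes, and hence the $\alpha_j$, unchanged. We accordingly take the equations of motion to be
\begin{equation}
L_jq_j\equiv\ddot q_j+\gamma_j\dot q_j+\omega_j^2[1+\epsilon_j(t)]q_j=\xi_j+b_ju .
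\label{eom}
\end{equation}
Here $\epsilon_j(t)$ is the fractional modulation of the fiber that carries mode $j$, $u(t)$ is a recorded feedback signal, and $b_j$ is its coupling to the mode. The $\xi_j$ are white Gaussian noises, independent of each other and of $x_{\rm bg}$.\footnote{Losses concentrated at the fiber ends correlate the forces on different modes of one fiber \cite{bowen}. Our single-mode bounds are unaffected; to bound the total, one adds the amplitudes of correlated modes rather than their powers.} The modal mass is $m/2$, so the Fluctuation-Dissipation theorem gives
\begin{equation}
S_{\xi j}=8k_BT\gamma_j/m .
\label{Sxi}
\end{equation}
Equations (\ref{xout})--(\ref{Sxi}) define the model to which our results refer. For the construction we take the pumps to be sums of tones with a common period, as they are when one synthesizer produces them.

The first step is to stabilize the modes. Suppose that their frequencies are distinct and that $\alpha_jb_j\ne0$. We show in Appendix~B that a causal linear feedback from $x_{\rm out}$ alone then stabilizes all of them, except possibly at isolated values of the overall pump strength.

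The second step is to invert $L_j$. We do this on square-integrable functions on the whole time axis, with $\|\psi\|^2=\int|\psi|^2dt$, and impose no initial condition. Under the conditions of Sec.~IV the inverse $G_j=L_j^{-1}$ exists. Its kernel decays exponentially into the past and the future, and the steady state of the closed loop obeys
\begin{equation}
q_j=G_j(\xi_j+b_ju);
\label{steady}
\end{equation}
see Appendix~B.

The third step is to form the readout variable
\begin{equation}
x_{\rm readout}=x_{\rm out}-\sum_j\alpha_jb_jG_ju ,
\label{readout}
\end{equation}
which involves only recorded quantities. Equations (\ref{xout}) and (\ref{steady}) give, exactly,
\begin{equation}
x_{\rm readout}=x_{\rm GW}+x_{\rm bg}+\sum_j\alpha_jG_j\xi_j .
\label{clean}
\end{equation}
The signal is undistorted and the background noise is not increased. The feedback has dropped out, together with any noise that it injected into the fibers. The price is a delay of a few times $1/\chi$, because $G_j$ needs future values of $u$.

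The last term in Eq.~(\ref{clean}) is not stationary, and a time-averaged spectrum could hide a noisy quadrature. We therefore test it against an arbitrary real template $\psi(t)$, and define
\begin{equation}
S[\psi]=\frac{2}{\|\psi\|^2}\,{\rm Var}\int\psi\sum_j\alpha_jG_j\xi_j\,dt
=\sum_j\alpha_j^2S_{\xi j}\frac{\|G_j^\dagger\psi\|^2}{\|\psi\|^2}.
\label{Spsi}
\end{equation}
For a stationary noise, this quantity is the spectral density averaged with weight $|\hat\psi|^2$, where $\hat\psi$ is the Fourier transform. A bound on $S[\psi]$ for all $\psi$ covers every frequency, phase and duration of the signal.

\section{The pumped readout variable: results}

Consider one term of Eq.~(\ref{Spsi}) and drop the index $j$. Let the pump on the fiber be
\begin{equation}
\epsilon(t)=\sum_k\epsilon_k\cos(2\nu_kt+\theta_k),\qquad \epsilon_k>0 .
\end{equation}
The tone $k=0$ is meant for our mode, and we write $\nu=\nu_0$. The other tones, if any, serve other modes. Let $w>0$ be any number with $w\le\nu_k$ for all $k$ and $w\le|\nu_k-\nu|$ for $k\ne0$; for a single tone we take $w=\nu$. Define
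\begin{equation}
\chi=\frac{\epsilon_0\omega^2}{4\nu},\quad
\Lambda=\frac{\omega^2}{4\nu}\sum_k\epsilon_k,\quad
\Delta=\frac{|\omega^2-\nu^2|}{2\nu}+\gamma,\quad
\eta=\frac{10\Lambda^2}{w(\chi-\Delta)},
\label{defs}
\end{equation}
and $C=\alpha^2S_\xi/4\nu^2$, which agrees with Eq.~(\ref{spike}) when $\nu=\omega$. We require
\begin{equation}
\chi>\Delta,\qquad \eta\le1/4 .
\label{cond}
\end{equation}
Thus the pump must exceed the detuning and the damping, and must be weak on the scale of the tone spacing.

In Appendix~A we prove that under these conditions $G$ exists, and that for every template
\begin{equation}
\sqrt{S[\psi]}\le\sqrt{\bar S[\psi]}+3\eta\,\frac{\sqrt C}{\chi-\Delta}.
\label{main}
\end{equation}
Here $\bar S[\psi]$ belongs to a stationary noise whose spectral density at angular frequency $\nu+\delta$ is
\begin{equation}
\bar S=\frac{C}{D(\delta)^2},\qquad D(\delta)=\sqrt{\delta^2+\chi^2}-\Delta-\frac{\delta^2}{2\nu},
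\label{Sbar}
\end{equation}
for $|\delta|<w$, and zero otherwise. Moreover $D(\delta)\ge\chi-\Delta$, so that
\begin{equation}
S[\psi]\le S_{\max}\equiv(1+3\eta)^2\frac{C}{(\chi-\Delta)^2}\qquad\hbox{for all }\psi .
\label{Smax}
\end{equation}
Equation (\ref{main}) is the rigorous form of Eq.~(\ref{lorentz}). For a single tuned tone with $\epsilon\gg1/Q$ we have $\eta\simeq2.5\epsilon$, so the correction is about one percent at $\epsilon\sim10^{-3}$. It includes all the noise of the mode that the pump converts to other frequencies.

Nothing here distinguishes odd from even harmonics. Given any finite set of modes with distinct frequencies, we may tune one tone of depth $\epsilon$ to each. Then $\Delta/\chi\propto1/(Q\epsilon)$, and when this is small, $\eta\propto\epsilon$ and $S_{\max}\propto1/(Q\epsilon^2)$. For large enough $Q$, a depth proportional to $Q^{-1/2}$ therefore satisfies Eq.~(\ref{cond}) and puts all the spikes together below any prescribed level.

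How deep must the modulation be in practice? For a tuned tone, $C/\chi^2$ equals the shot noise $S_{\rm shot}$ at
\begin{eqnarray}
\epsilon_*&=&\frac{4}{\pi M}\sqrt{\frac{2mk_BT}{\omega^3QS_{\rm shot}}}\nonumber\\
&=&6.7\times10^{-4}\left(\frac{10^9}{Q}\right)^{1/2}
\left(\frac{10^{-20}\,{\rm m}/\sqrt{\rm Hz}}{\sqrt{S_{\rm shot}}}\right).
\label{epsstar}
\end{eqnarray}
We have used the Advanced LIGO values $M=40$~kg, $m=0.166$~g and $\omega/2\pi=500$~Hz \cite{rice}, with $T=300$~K, and the shot-noise level adopted by SL. For $Q=10^9$ these give $\sqrt C=5.3\times10^{-21}\,{\rm m\,s^{-1}}/\sqrt{\rm Hz}$. The unpumped peak is $2\sqrt C/\gamma=3\times10^{-15}\,{\rm m}/\sqrt{\rm Hz}$, so a pump of depth $\epsilon_*$ lowers it by a factor $3\times10^5$ in amplitude.

The following examples use the full bound (\ref{Smax}), with $Q=10^9$.

(a) Let the two polarizations of a fundamental mode be split by, say, 0.2~Hz, and put $\nu$ midway between them, so that $\Delta=0.63\,{\rm s}^{-1}$. Their values of $\alpha_j^2$ add up to $\alpha^2$. One tone with $\epsilon=1.5\times10^{-3}$ has $\eta=0.008$ and brings their sum just below $10^{-20}\,{\rm m}/\sqrt{\rm Hz}$.

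(b) Let all sixteen fibers be pumped in this way with $\epsilon=4\times10^{-3}$, so that $\eta=0.013$. The total noise of the 32 fundamental modes is then below $0.9\times10^{-20}\,{\rm m}/\sqrt{\rm Hz}$, however much their residual peaks overlap.

(c) Take the first four harmonics in one polarization, with tuned tones of depth $10^{-3}$ for the first and $2\times10^{-4}$ for the others, and $w=0.9\,\omega_1$. Then $\eta<0.15$ for each mode, and each spike is below $0.8\times10^{-20}\,{\rm m}/\sqrt{\rm Hz}$.

\section{Influence of a fiber sensor, and the limit for any scheme}

We now ask what is gained by adding a sensor, and whether a different pump or feedback could do better. We consider one mode in a white Gaussian background of spectral density $S_{\rm bg}$. The sensor records $x_{\rm sensor}=q+n_s$, where $n_s$ is an independent white Gaussian noise of spectral density $N_s$. The case of no sensor is $N_s=\infty$.

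By Eq.~(\ref{steady}), $x_{\rm sensor}-bGu=G\xi+n_s$. Following SL, we subtract $\beta\alpha$ times this from $x_{\rm readout}$. The noise in excess of the background is at most $(1-\beta)^2S_{\max}+\beta^2\alpha^2N_s$ for every template. The best constant $\beta$ makes the total noise at most
\begin{equation}
S_{\rm bg}+{\rm Harm}\{S_{\max},\alpha^2N_s\}.
\label{upper}
\end{equation}

For the opposite inequality we allow much more freedom. The pump may be any piecewise continuous function, prescribed in advance for $t>0$, with
\begin{equation}
|\epsilon(t)|\le\epsilon_{\max},\qquad
\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\epsilon^2dt=\epsilon_{\rm rms}^2 .
\end{equation}
The force $u$ may be any causal functional of the two records, linear or not, for which the loop has a unique solution. For a signal $x_{\rm GW}=Ah(t)$ of known shape, let $\hat A$ be any unbiased estimator of $A$, and put $S_{\rm eff}[h]=2\|h\|^2{\rm Var}\hat A$. This is the level of white noise that would give the same error with a matched filter. Projecting the above readout onto $h$ shows that $S_{\rm eff}[h]$ can be kept below (\ref{upper}) for every $h$.

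In Appendix~C we prove that every such scheme obeys
\begin{equation}
\sup_hS_{\rm eff}[h]\ge S_{\rm bg}+{\rm Harm}\left\{\frac{\alpha^2S_\xi}{K^2},\alpha^2N_s\right\},
\label{lower}
\end{equation}
where $K$ depends only on the mode and the pump, and
\begin{equation}
K\le\omega^2\left[e^{\epsilon_{\max}/4}\frac{\epsilon_{\rm rms}}{\sqrt2}+\frac{\epsilon_{\max}^2}{8}+\frac{1+\epsilon_{\max}}{Q}\right].
\label{Kbound}
\end{equation}
There are three consequences.

First, with no pump $K\le\gamma\omega$, and Eq.~(\ref{lower}) reproduces Eq.~(\ref{SLresult}) at the top of the spike. The SL sensor requirement thus cannot be evaded by any feedback force or data analysis alone.

Second, for a tuned sinusoid $2\omega\chi=\omega^2\epsilon_{\rm rms}/\sqrt2$. The excess noises in Eqs.~(\ref{upper}) and (\ref{lower}) then agree to within a factor $1+O(\epsilon+1/Q\epsilon)$. Among all waveforms of a given rms depth with $\epsilon_{\max}\ll1$ and $\epsilon_{\max}^2+1/Q\ll\epsilon_{\rm rms}$, the sinusoid is therefore optimal to leading order. To that order the best worst-case noise is
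\begin{equation}
S_{\rm opt}=S_{\rm bg}+\frac{\alpha^2}{1/N_s+1/N_{\rm pump}},\qquad
N_{\rm pump}=\frac{16k_BT}{m\omega^3Q\,\epsilon_{\rm rms}^2}.
\label{optimum}
\end{equation}
For the parameters of Sec.~IV and a sinusoid of amplitude $\epsilon=\sqrt2\,\epsilon_{\rm rms}$,
\begin{equation}
\sqrt{N_{\rm pump}}=5.1\times10^{-15}\,\frac{\rm m}{\sqrt{\rm Hz}}
\left(\frac{10^{-3}}{\epsilon}\right)\left(\frac{10^9}{Q}\right)^{1/2}.
\end{equation}
A modulation of $0.1\%$ is thus worth a sensor $10^4$ times more sensitive in amplitude than that of Ref.~\cite{rice}. Should better sensors become available, their benefit adds to that of the pump.

Third, the instability is essential. If the pump is periodic and the mode without feedback has no exponentially growing solution, Appendix~C gives the stronger bound
\begin{equation}
K\le\gamma\omega\sqrt{1+\epsilon_{\max}}+\gamma^2/4 .
\label{Kstable}
\end{equation}
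A shallow periodic pump below threshold therefore cannot appreciably lower the worst-case noise.

\section{Discussion and conclusions}

Within the linear model, the sensor requirement of SL can be traded for a modulation depth, at the rate given by Eq.~(\ref{optimum}). The trade has become attractive because of the high $Q$ of present fibers. With the masses and the fiducial $Q=10^6$ of SL, Eq.~(\ref{epsstar}) would call for $\epsilon_*\simeq0.08$. A nonthermal force on the fiber is suppressed by the same operator $G$ as the thermal one; it raises the necessary depth in proportion to the square root of the total force spectrum.

We have not designed a modulator, and the remarks that follow are estimates. An Advanced LIGO fiber is stretched by about 6.5~mm, so $\epsilon=10^{-3}$ means moving its upper end by about $6.5\,\mu$m at 1~kHz. Doing this without adding loss would be difficult. A uniform transverse spring acting along the fiber also leads to Eq.~(\ref{eom}), and needs no contact. Its strength per unit length must be $\epsilon\omega^2m/l\simeq3\,{\rm N/m^2}$, where $l=0.6$~m is the fiber length. An intensity-modulated electric quadrupole field acting on the dielectric fiber would need a gradient of about $2\times10^9\,{\rm V/m^2}$, or about 10~kV at the 3~mm clearance specified in \cite{rice}. Near the violin frequency its electrodes would have to be as quiet as the mount of an SL sensor.

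Any misalignment of the modulator will put a coherent line into the output at $2\nu$, with sidebands from the slow motion of the suspension. The pump phases $\theta_k$ do not enter our bounds, so they are free for cancelling this line between fibers. Bending stiffness and nonuniformity of the pump will also couple the modes. A coupling operator $R$ added to Eq.~(\ref{eom}) increases $\|G\|$ by at most a factor $(1-\|R\|\,\|G\|)^{-1}$, provided $\|R\|\,\|G\|<1$; whether this holds must be checked for a given design.

The subtraction itself is not delicate. For the loop of Eq.~(\ref{allpass}), the term subtracted in Eq.~(\ref{readout}) is at most twice an output that is already free of the spike. An error $\delta\omega$ in the assumed mode frequency changes $G$ by a fraction $\sim\delta\omega/\chi$. For $\chi=1\,{\rm s}^{-1}$, an error of 1~mHz gives a calibration error of about one percent.

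The principle could be tested with the apparatus of Refs.~\cite{vinante,mashaal}, by adding a known signal to the detector output inside the loop and checking Eqs.~(\ref{clean}) and (\ref{main}) in both quadratures.

\appendix

\section{Response of the pumped violin mode}

In this appendix we derive Eqs.~(\ref{main}) and (\ref{Smax}). The idea is the familiar opening of a spectral gap in Hill's equation \cite{magnus}, with time in the role of the coordinate.

Write $L=L_0+V$, where $V=\omega^2\epsilon(t)$ and $L_0$ multiplies the Fourier component $e^{i\Omega t}$ by $\omega^2-\Omega^2+i\gamma\Omega$. Put
\begin{equation}
a=2\nu(\chi-\Delta),\qquad v=4\nu\Lambda,\qquad c=\tfrac45\nu w .
\end{equation}
Then $|V|\le v$, $v\ge2a$ and $v^2/ac=\eta$. Since $\chi-\Delta\le\Lambda$, the condition $\eta\le1/4$ implies $\Lambda\le w/40$. Hence
\begin{equation}
v\le\nu w/10,\qquad \chi\le\nu/40 .
\label{small}
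\end{equation}
Let $P$ project onto the two frequency windows $|\Omega\mp\nu|<w$, and let $P'=1-P$.

{\it Inside the windows.} Two frequencies in the windows differ either by less than $2w$, or by an amount within $2w$ of $\pm2\nu$. The tone $k$ shifts frequencies by $\pm2\nu_k$, so by the choice of $w$ only the tone $k=0$ contributes to $PVP$. It couples $\nu+\delta$ to $-\nu+\delta$. On this pair $L_{\rm in}=PLP$ acts as the matrix
\begin{equation}
2\nu\begin{pmatrix}-\delta&\chi e^{i\theta_0}\\ \chi e^{-i\theta_0}&\delta\end{pmatrix}
+(\omega^2-\nu^2-\delta^2)\begin{pmatrix}1&0\\0&1\end{pmatrix}
+i\gamma\begin{pmatrix}\delta+\nu&0\\0&\delta-\nu\end{pmatrix}.
\end{equation}
The first term is $2\nu\sqrt{\delta^2+\chi^2}$ times a unitary matrix. Since $|\delta|<\nu$, the other two together have norm at most $2\nu\Delta+\delta^2$. The smallest singular value of the sum is therefore at least $2\nu D(\delta)$.

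Squaring shows that $\sqrt{\delta^2+\chi^2}\ge\chi+\delta^2/2\nu$ whenever $\chi/\nu+\delta^2/4\nu^2\le1$, which holds by Eq.~(\ref{small}). Thus $D(\delta)\ge\chi-\Delta$ and $\|L_{\rm in}^{-1}\|\le1/a$. Because $D$ is even in $\delta$, Parseval's theorem also gives
\begin{equation}
\alpha^2S_\xi\,\|(L_{\rm in}^{-1})^\dagger P\psi\|^2\le\bar S[\psi]\,\|\psi\|^2 .
\label{inside}
\end{equation}

{\it Outside the windows.} Here $|\nu^2-\Omega^2|\ge\nu w$, so the multiplier of $L_0$ has modulus at least $\nu w-2\nu\Delta\ge\nu w-v/2$. Adding $P'VP'$, of norm at most $v$, we find from the Neumann series that $L_{\rm out}=P'LP'$ is invertible, with
\begin{equation}
\|L_{\rm out}^{-1}\|\le\frac1{\nu w-3v/2}\le\frac1c .
\end{equation}

{\it The full operator.} With $\phi_1=P\phi$ and $\phi_2=P'\phi$, the equation $L\phi=\psi$ becomes
\begin{equation}
\phi_1=L_{\rm in}^{-1}P(\psi-V\phi_2),\qquad
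\phi_2=L_{\rm out}^{-1}P'(\psi-V\phi_1).
\end{equation}
Substituting the first equation into the second gives a contraction for $\phi_2$, with constant $v^2/ac=\eta$. There is therefore a unique solution, so $G$ exists, and
\begin{equation}
\|\phi_2\|\le\frac{1+v/a}{c(1-\eta)}\|\psi\| .
\end{equation}
Also $\|\phi-L_{\rm in}^{-1}P\psi\|\le(1+v/a)\|\phi_2\|$. Using $1+v/a\le3v/2a$ and $1-\eta\ge3/4$, we get
\begin{equation}
\|G-L_{\rm in}^{-1}P\|\le\frac{3v^2}{a^2c}=\frac{3\eta}{a}.
\label{Gerr}
\end{equation}
The adjoint obeys the same bound. Equations (\ref{Spsi}), (\ref{inside}) and (\ref{Gerr}), with the triangle inequality, give Eq.~(\ref{main}). Equation (\ref{Smax}) follows because $\bar S\le C/(\chi-\Delta)^2$.

\section{Stabilization and the steady state}

In this appendix we show that a stabilizing feedback exists, and derive Eq.~(\ref{steady}).

We use the following standard result \cite{rugh}. Suppose that a linear system has bounded continuous coefficients, and that its controllability and observability Gramians, taken over all time intervals of some fixed length, are uniformly positive definite. Then a causal linear controller, made of an observer and a state feedback, renders it exponentially stable.

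Multiply all the pumps by a common factor $s$, and let $\tau$ be their period. Regard Eq.~(\ref{eom}) as a system with state $(q_j,\dot q_j)$, input $u$ and output $\sum\alpha_jq_j$. At $s=0$ it is time independent. Its eigenvalues are distinct, since the modes are underdamped and have different $\omega_j$. Each eigenvalue is coupled to the input and to the output, since $\alpha_jb_j\ne0$. Both Gramians over $[0,\tau]$ are therefore nonsingular at $s=0$.

The propagator is an entire function of $s$, and so are the determinants of the Gramians. These determinants thus vanish only at isolated values of $s$. At any other value, periodicity makes the Gramians uniformly positive on intervals of length $2\tau$, and the quoted result applies. The signal and the noises enter the closed loop additively and do not affect its stability.

A mode that is invisible to the interferometer, or degenerate with another, can be stabilized with a local shadow sensor and actuator such as those of Ref.~\cite{rice}. Then $u$ has several components. The noise of the extra sensor enters only through $u$, so Eq.~(\ref{clean}) is unchanged.

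Now suppose that $G=L^{-1}$ is bounded. If $Lq=0$ had a Floquet multiplier of modulus one, it would have a solution of periodic modulus. Cutting this solution off smoothly outside a long interval would make $\|Lq\|/\|q\|$ arbitrarily small, which is impossible. So no multiplier lies on the unit circle. It follows that every nonzero homogeneous solution grows exponentially in at least one direction of time, and that the kernel of $G$ decays exponentially in $|t-t'|$ \cite{coppel}.

In the steady state of the stable loop, $q$, $\dot q$ and $u$ have bounded mean squares at all times. The same is then true of $G(\xi+bu)$ and its derivative. The difference $q-G(\xi+bu)$ is a homogeneous solution that grows in neither direction, so it vanishes. This is Eq.~(\ref{steady}). For a finite record, the error in Eq.~(\ref{readout}) decays exponentially with the distance from its ends.

\section{Lower bound on the noise}

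In this appendix we derive Eqs.~(\ref{lower}), (\ref{Kbound}) and (\ref{Kstable}). Define
\begin{equation}
K=\inf_\phi\frac{\|L\phi\|}{\|\phi\|},
\end{equation}
where $\phi$ is real, has compact support in $t>0$, and has a square-integrable second derivative. Since $L$ is real, complex trial functions give the same infimum.

{\it Estimation error.} Let $q_0$ be the motion with $u=0$, for the same initial state and thermal force. The closed-loop records are obtained causally from the open-loop records
\begin{equation}
x_{\rm GW}+x_{\rm bg}+\alpha q_0,\qquad q_0+n_s,
\end{equation}
by adding the retarded response to $u$; cf.\ Ref.~\cite{harris}. Any estimator is thus a function of the open-loop records.

Take $h=\alpha\phi$. For any real $\beta$, adding the signal $Ah$ changes these records in exactly the same way as the shifts
\begin{equation}
x_{\rm bg}\to x_{\rm bg}+(1-\beta)A\alpha\phi,\qquad
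\xi\to\xi+\beta AL\phi,\qquad
n_s\to n_s-\beta A\phi,
\end{equation}
because the second shift adds $\beta A\phi$ to $q_0$. The estimator is therefore a function of three shifted white Gaussian noises. Their Fisher information about $A$ is
\begin{equation}
I=2\left[\frac{(1-\beta)^2\alpha^2\|\phi\|^2}{S_{\rm bg}}+\frac{\beta^2\|L\phi\|^2}{S_\xi}+\frac{\beta^2\|\phi\|^2}{N_s}\right].
\end{equation}
The Cram\'er--Rao inequality ${\rm Var}\hat A\ge1/I$ holds for every $\beta$. Minimizing $I$ gives
\begin{equation}
S_{\rm eff}[h]\ge S_{\rm bg}+\alpha^2\left[\frac{\|L\phi\|^2}{S_\xi\|\phi\|^2}+\frac1{N_s}\right]^{-1},
\end{equation}
and the supremum over $\phi$ is Eq.~(\ref{lower}).

{\it An arbitrary pump.} Put $V=\omega^2\epsilon(t)$, extended by zero to $t<0$, and $V_m=\omega^2\epsilon_{\max}$. Define
\begin{equation}
U(t)=\omega\int e^{-2\omega|t-t'|}V(t')\,dt' .
\end{equation}
Then $U-\ddot U/4\omega^2=V$, $|U|\le V_m$ and $|\dot U|\le2\omega V_m$. As a trial function take
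\begin{equation}
z=\exp\left[i\omega t+\frac{i}{4\omega}\int_0^tU\,dt'+\frac{U}{8\omega^2}\right].
\end{equation}
Its modulus lies between $e^{-\epsilon_{\max}/8}$ and $e^{\epsilon_{\max}/8}$. We have $\dot z=(i\omega+p)z$, where
\begin{equation}
p=\frac{iU}{4\omega}+\frac{\dot U}{8\omega^2},\qquad
|p|^2\le\frac{V_m^2}{8\omega^2},\qquad
\dot p+2i\omega p=-\frac V2+\frac{i\dot U}{2\omega}.
\end{equation}
Consequently
\begin{equation}
\frac{Lz}{z}=\left(\frac V2+\frac{i\dot U}{2\omega}\right)+p^2+\gamma(i\omega+p).
\label{Lz}
\end{equation}
The last two terms are bounded by $\omega^2\epsilon_{\max}^2/8$ and $\gamma\omega(1+\epsilon_{\max})$.

To bound the first term, note that
\begin{equation}
V^2=\left(U+\frac{\ddot U}{4\omega^2}\right)^2-\frac{U\ddot U}{\omega^2}\ge-\frac{U\ddot U}{\omega^2}.
\end{equation}
Integrating by parts over $[0,\tau]$, and using the boundedness of $U\dot U$, we get $\int\dot U^2dt\le\omega^2\int V^2dt+O(1)$. Hence
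\begin{equation}
\int_0^\tau\left|\frac V2+\frac{i\dot U}{2\omega}\right|^2dt\le\frac12\int_0^\tau V^2dt+O(1).
\label{rms}
\end{equation}
Now cut $z$ off near $t=0$ and $t=\tau$ with smooth ramps of fixed length. This changes $\int_0^\tau|z|^2dt$ and $\int_0^\tau|Lz|^2dt$ by $O(1)$, while the former grows at least linearly in $\tau$. Letting $\tau\to\infty$, and using Eqs.~(\ref{Lz}) and (\ref{rms}) with the bounds on $|z|$, we obtain Eq.~(\ref{Kbound}).

{\it A stable periodic pump.} For a pump of period $\tau$, the product of the two Floquet multipliers is $e^{-\gamma\tau}$. If neither exceeds one in modulus, the larger belongs to a solution $e^{\sigma t}z(t)$ with $-\gamma/2\le\sigma\le0$, where $z$ is periodic up to a phase factor. This $z$ obeys
\begin{equation}
\ddot z+(\gamma+2\sigma)\dot z+\left[\sigma(\sigma+\gamma)+\omega^2(1+\epsilon)\right]z=0 .
\label{floq}
\end{equation}
Multiply by $z^*$, integrate over a period and take the real part. Since $\sigma(\sigma+\gamma)\le0$, we find $\int|\dot z|^2dt\le\omega^2(1+\epsilon_{\max})\int|z|^2dt$. Equation (\ref{floq}) also says that
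\begin{equation}
Lz=-2\sigma\dot z-\sigma(\sigma+\gamma)z ,
\end{equation}
where $|2\sigma|\le\gamma$ and $|\sigma(\sigma+\gamma)|\le\gamma^2/4$. Cutting $z$ off over many periods, as before, gives Eq.~(\ref{Kstable}).

\end{document}
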